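\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Two conjectures on unexpected hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

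\begin{abstract}
Favacchio, Guardo, Harbourne and Migliore introduced AV-sequences to measure how far a general
fat point is from imposing independent conditions on the forms vanishing on a subscheme $X$.
They conjectured that $AV_{X,1}$ is an SI-sequence, with last non-zero term $AV_{X,1}(\deg X-5)$,
when $X\subset\PP^3$ is a smooth arithmetically Cohen--Macaulay curve on no quadric.
We prove this conjecture in characteristic 0. In fact we determine exactly which reduced
arithmetically Cohen--Macaulay curves satisfy its conclusion, and we give the sequence in closed form.
As applications we find all degrees in which such a curve has an unexpected monoid surface, and we extend
the result to subschemes of codimension two in $\PP^n$. The same authors also conjectured that no Hilbert function
forces a non-degenerate finite set of points to have an unexpected hypersurface. Using cones, we show that this
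fails in $\PP^n$ for every $n\geq3$.
\end{abstract}


\keywords{unexpected hypersurfaces, AV-sequences, SI-sequences, ACM curves, general projections, cones, Hilbert functions}

\subjclass[2020]{14C20 (primary); 13D40, 14H50, 14M05, 14N05 (secondary)}

\maketitle

\section{Introduction}

Unexpected plane curves were defined in \cite{CHMN}, and unexpected hypersurfaces in \cite{HMNT}.
The paper \cite{FGHM} made the notion quantitative: it fixes the difference between the degree and the multiplicity,
and records the failure of the dimension count as a sequence. Two conjectures came out of that work, one about
space curves and one about finite sets of points. Here we prove the first and disprove the second.

To state them, let $\KK$ be an algebraically closed field of characteristic 0 and let $R=\KK[x_0,\ldots,x_n]$.
Let $X\subset\PP^n$ be a subscheme and $P$ a general point. For $t\geq m\geq1$ the {\em actual} and
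{\em virtual} dimensions are
\[
\adim(X,t,m)=\dim[I_X\cap I_P^m]_t,\qquad \vdim(X,t,m)=\dim[I_X]_t-\binom{m-1+n}{n}.
\]
One says that $X$ admits an {\em unexpected hypersurface} of degree $t$ for multiplicity $m$ if
$\adim(X,t,m)>\max\{0,\vdim(X,t,m)\}$. For $j\geq0$, the $j$th {\em AV-sequence} of $X$ is
\[
AV_{X,j}(m)=\adim(X,m+j,m)-\vdim(X,m+j,m),\qquad m\geq1.
\]
Thus $j=0$ concerns cones with vertex $P$, and $j=1$ concerns {\em monoids}, that is, hypersurfaces of
degree $m+1$ with a point of multiplicity at least $m$ at $P$.

An {\em O-sequence} is the Hilbert function of a standard graded algebra. An {\em SI-sequence} is a finite
O-sequence $(a_0=1,a_1,\ldots,a_s)$ such that $a_i=a_{s-i}$ for all $i$ and
$(1,a_1-a_0,\ldots,a_{\lfloor s/2\rfloor}-a_{\lfloor s/2\rfloor-1})$ is again an O-sequence.
By \cite{Hm}, these are exactly the Hilbert functions of artinian Gorenstein algebras with the Weak Lefschetz Property.
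On the basis of computer experiments, the following was proposed in \cite[Conjecture 4.1]{FGHM}. It is restated as
Conjecture 5.5 in the survey \cite{HMN}.

\begin{conjecture}\label{conjSI}
If $X\subset\PP^3$ is a smooth arithmetically Cohen--Macaulay (ACM) curve of degree $d$ that lies on no quadric,
then $AV_{X,1}$, shifted by 1, is an SI-sequence whose last non-zero term is $AV_{X,1}(d-5)$.
\end{conjecture}

Part of this was established in \cite{FGHM}. Every AV-sequence is a shifted O-sequence, and
for an irreducible ACM curve $AV_{X,1}$ is unimodal and its initial part is differentiable.
Finiteness, symmetry and the position of the last term were left open, and to our knowledge they have remained so.

The second conjecture (see \cite[\S1]{FGHM}) asks whether unexpectedness can ever be read off from numerical data alone.

\begin{conjecture}\label{conjHF}
There is no Hilbert function $h$ of non-degenerate finite sets in $\PP^n$ such that every finite set with
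Hilbert function $h$ admits an unexpected hypersurface.
\end{conjecture}

It is shown in \cite{FGHM} that certain Hilbert functions do force unexpectedness once a geometric hypothesis
on the points is added. The issue is whether all such hypotheses can be dropped.

In \S\ref{monoid section} we express $AV_{X,1}$ through the projection from $P$, and for a space curve we obtain
from this a reciprocity law, valid whether or not the curve is ACM. In \S\ref{ACM section} we prove
Conjecture \ref{conjSI} and give some consequences. In \S\ref{cone section} we turn to Conjecture \ref{conjHF},
and \S\ref{open problems} collects some remaining questions.

Our main result replaces smoothness in Conjecture \ref{conjSI} by a condition that is both necessary and sufficient.
Say that $X$ has {\em order at least 3} at a point $x$ if $I_X\subseteq I_x^3$. The proof is given after
Theorem \ref{SI thm}.

\begin{theorem}\label{mainThm}
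Let $X\subset\PP^3$ be a reduced ACM curve of degree $d$ and arithmetic genus $g$ that lies on no quadric.
Then $AV_{X,1}$, shifted by 1, is an SI-sequence if and only if $X$ has no point of order at least 3.
In that case its last non-zero term is $AV_{X,1}(d-5)=1$, and for $1\leq m\leq d-5$ we have
\begin{equation}\label{closed form}
AV_{X,1}(m)=h_X(m+1)+h_X(d-3-m)+(m+2)(d-2-m)-d(d-1)+g-1.
\end{equation}
In particular, Conjecture \ref{conjSI} is true.
\end{theorem}

Our second result is proved in a more precise form as Theorem \ref{force thm}.

\begin{theorem}\label{secondThm}
For each $n\geq3$ there are infinitely many Hilbert functions $h$ of non-degenerate finite sets in $\PP^n$ such that
every finite set with Hilbert function $h$ admits an unexpected cone. Hence Conjecture \ref{conjHF} is false for all $n\geq3$.
\end{theorem}

We do not address Conjecture \ref{conjHF} for $n=2$.

\subsection*{Notation}
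We write $I_X$ for the saturated ideal of $X$, $\mI_X$ for its ideal sheaf and $h_X$ for the Hilbert function of $R/I_X$.
A {\em curve} is a locally Cohen--Macaulay scheme of pure dimension 1. Its {\em index of speciality} is
$e(X)=\max\{k: h^1(\mO_X(k))\neq0\}$. We put $AV_{X,1}(m)=0$ for $m\leq0$, and $\Delta f(m)=f(m)-f(m-1)$.
Numbered references to \cite{FGHM} follow the arXiv version.

\section{Monoids and projections}\label{monoid section}

Let $X\subset\PP^n$ be a subscheme and let $P$ be a point not on $X$. Choose coordinates with $P=[1:0:\cdots:0]$, and put
$S=\KK[x_1,\ldots,x_n]$ and $A=R/I_X$. Consider the map of graded $S$-modules
\[
\varphi\colon S\oplus S(-1)\longrightarrow A,\qquad (f_0,f_1)\mapsto f_0+x_0f_1,
\]
and let $M(X,P)=\coker\varphi$. Note that $[M(X,P)]_t=0$ for $t\leq1$.

The following lemma is the case $j=1$ of results in \cite[\S2 and Theorem 3.4]{FGHM}. We recall the short proof.

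\begin{lemma}\label{module}
Let $M=M(X,P)$.
\begin{enumerate}
\item[(a)] If $P$ is general and $t\geq2$, then
\[
\adim(X,t,t-1)=\dim[\ker\varphi]_t\quad\text{and}\quad AV_{X,1}(t-1)=\dim[M]_t .
\]
\item[(b)] If $X$ lies on no quadric, then $(\dim[M]_2,\dim[M]_3,\ldots)$ is an O-sequence beginning with 1.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W_t=[S]_t\oplus x_0[S]_{t-1}$. Then $W_t=[I_P^{t-1}]_t$, which gives the first equality. Since $W_t$ has
codimension $\binom{t-2+n}{n}$ in $[R]_t$, we have
\begin{equation}\label{vdim}
\vdim(X,t,t-1)=\dim W_t-h_X(t).
\end{equation}
This is $\dim[\ker\varphi]_t-\dim[M]_t$, which gives the second equality.

(b) Let $J$ be the initial ideal of $I_X$ for the lexicographic order with $x_0$ largest. The space $W_t$ is spanned
by the monomials of degree $t$ not divisible by $x_0^2$, and these are smaller than all the others. Hence the monomials
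of degree $t$ that are divisible by $x_0^2$ and not in $J$ form a basis of $[M]_t=[R]_t/([I_X]_t+W_t)$. So
$\dim[M]_t=\dim[R/(J:x_0^2)]_{t-2}$. Finally, $x_0^2\notin J$ because $[I_X]_2=0$.
\end{proof}

For the rest of this section $X$ is a curve in $\PP^3$. Let $\pi\colon X\to\PP^2$ be the projection from $P$. It is a finite map,
and $\varphi$ sheafifies to
\[
\tilde\varphi\colon\mO_{\PP^2}\oplus\mO_{\PP^2}(-1)\longrightarrow\pi_*\mO_X .
\]
We call a line a {\em trisecant} if it meets $X$ in a scheme of length at least 3.

\begin{lemma}\label{surjective}
The following are equivalent: $\tilde\varphi$ is surjective; $M(X,P)$ has finite length; no trisecant passes through $P$.
\end{lemma}

\begin{proof}
The first two conditions are equivalent because $M(X,P)$ is finitely generated and sheafifies to $\coker\tilde\varphi$.
A point of $\PP^2$ corresponds to a line $\lambda$ through $P$. The fiber of $\pi_*\mO_X$ at that point is the
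coordinate ring $\KK[u]/(f)$ of the finite subscheme $X\cap\lambda$ of the affine line $\lambda\setminus\{P\}$.
The image of $\tilde\varphi$ in this fiber is spanned by $1$ and $u$. It is the whole fiber exactly when $\deg f\leq2$.
Now apply Nakayama's lemma.
\end{proof}

The next statement is a form of the classical trisecant lemma. We give the argument since we allow reducible
curves and arbitrary singularities.

\begin{lemma}\label{trisecant}
Let $X\subset\PP^3$ be a reduced curve and $P$ a general point. There is a trisecant through $P$ if and only if
$X$ has a point of order at least 3.
\end{lemma}

\begin{proof}
If $I_X\subseteq I_x^3$, then the line joining $P$ to $x$ is a trisecant. Assume from now on that there is no such point.

Let $x$ be one of the finitely many singular points of $X$. The lines joining $x$ to other points of $X$ lie in a surface,
so the line through $P$ and $x$ meets $X$ only at $x$. Some element of the local ideal of $X$ at $x$ has order at most 2,
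and it keeps that order on a general line through $x$. So this line is not a trisecant. The tangent lines at smooth
points of $X$ also lie in a surface, so they miss $P$. It remains to exclude lines through three distinct smooth points.

Suppose such lines fill a dense subset of $\PP^3$. Then there is an irreducible family $T$ of collinear triples $(p,q,r)$
of distinct smooth points, on lines not contained in $X$, whose lines fill a dense subset. In particular $\dim T\geq2$.
Any two points of a triple leave only finitely many choices for the third. So $\dim T=2$, and $(p,q)$ is a general point of
$C_1\times C_2$ for two components $C_1,C_2$ of $X$, possibly equal. With $r$ general and fixed, the lines of $T$ through $r$ sweep out
a cone with vertex $r$ containing $C_1$ and $C_2$. The tangent plane of this cone is constant along a general ruling, so it
contains the tangent line to $C_1$ at $p$ and the tangent line to $C_2$ at $q$. By Terracini's lemma, the join of $C_1$ and $C_2$
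then has dimension at most 2. But this join contains all the lines of $T$, a contradiction.
\end{proof}

When $\tilde\varphi$ is surjective its kernel is a vector bundle. Kernels of this kind were used by Lazarsfeld \cite{L}
to bound Castelnuovo--Mumford regularity. What matters here is that the kernel has rank two, and so is self-dual up to twist.

\begin{proposition}\label{reciprocity}
Let $X\subset\PP^3$ be a curve of degree $d$ with no trisecant through the general point $P$. Let $\cE=\ker\tilde\varphi$.
\begin{enumerate}
\item[(a)] $\cE$ is a vector bundle of rank 2 with $c_1(\cE)=-d-1$, and there is an exact sequence of graded $S$-modules
\[
0\to M(X,P)\to\bigoplus_tH^1(\cE(t))\to\bigoplus_tH^1(\mI_X(t))\to0 .
\]
\item[(b)] For every integer $m$,
\[
AV_{X,1}(m)+h^1(\mI_X(m+1))=AV_{X,1}(d-4-m)+h^1(\mI_X(d-3-m)).
\]
\item[(c)] For $2\leq t\leq d-1$ we have $\adim(X,t,t-1)=h^1(\mO_X(d-2-t))$.
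\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{surjective} there is an exact sequence
\begin{equation}\label{defE}
0\to\cE\to\mO_{\PP^2}\oplus\mO_{\PP^2}(-1)\to\pi_*\mO_X\to0 .
\end{equation}
The sheaf $\pi_*\mO_X$ is of pure dimension 1, so it has local projective dimension at most 1. Hence $\cE$ is locally free of rank 2.
Also $c_1(\pi_*\mO_X)=d$, so $c_1(\cE)=-d-1$. Line bundles on $\PP^2$ have no $H^1$, so $H^1(\cE(t))$ is the cokernel of the composition
\[
[S]_t\oplus[S]_{t-1}\xrightarrow{\ \varphi\ }[A]_t\hookrightarrow H^0(\mO_X(t)).
\]
The second map has cokernel $H^1(\mI_X(t))$, and (a) follows. We see also that $H^0(\cE(t))=[\ker\varphi]_t$.

(b) Since $\cE$ has rank 2, we have $\cE^\vee\cong\cE(d+1)$. Serre duality on $\PP^2$ therefore reads
\begin{equation}\label{Serre}
h^i(\cE(t))=h^{2-i}(\cE(d-2-t)).
\end{equation}
By (a) and Lemma \ref{module}(a), the two sides of (b) are $h^1(\cE(m+1))$ and $h^1(\cE(d-3-m))$. They agree by \eqref{Serre}.

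(c) Put $k=d-2-t\geq-1$. Then $H^2(\mO_{\PP^2}(k))=H^2(\mO_{\PP^2}(k-1))=0$, so \eqref{defE} gives
$h^2(\cE(k))=h^1(\mO_X(k))$. By \eqref{Serre} this equals $h^0(\cE(t))$, which is $\adim(X,t,t-1)$ by Lemma \ref{module}(a).
\end{proof}

\begin{example}\label{nonACM}
In \cite{FGHM} there is a smooth curve $X$ of degree 7 and genus 4, not ACM, for which the positive part of $AV_{X,1}$ is $(1,2)$.
Part (b) accounts for the lack of symmetry. Here $AV_{X,1}(1)=1$, so $X$ lies on no quadric, and $h^0(\mO_X(2))=11$. Thus $h^1(\mI_X(2))=1$,
which is exactly the amount missing from the first term.
\end{example}

\section{Arithmetically Cohen--Macaulay curves}\label{ACM section}

For an ACM curve, Proposition \ref{reciprocity} gives symmetry at once. To get the condition on first differences
we need a Lefschetz property. The argument below is the one introduced in \cite{HMNW} for complete intersections in three variables;
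for arbitrary bundles of rank two see \cite{FFP}. It rests on the Grauert--M\"ulich theorem \cite[Chapter II, \S2.1]{OSS}: in characteristic 0,
a semistable bundle of rank 2 on $\PP^2$ restricts to a general line as a sum of two line bundles whose degrees differ by at most 1.

\begin{lemma}\label{injective}
Let $\cE$ be a vector bundle of rank 2 on $\PP^2$ with $c_1(\cE)=-d-1$, and let $\ell$ be a general linear form. Then
$\times\ell\colon H^1(\cE(t-1))\to H^1(\cE(t))$ is injective whenever $2t<d$.
\end{lemma}

\begin{proof}
Let $L$ be the line $\ell=0$. The kernel of $\times\ell$ is the cokernel of the restriction map $H^0(\cE(t))\to H^0(\cE|_L(t))$.
If $\cE$ is semistable, then both summands of $\cE|_L$ have degree at most $-d/2$, so $H^0(\cE|_L(t))=0$.

Otherwise there is an exact sequence
\[
0\to\mO_{\PP^2}(-c)\to\cE\to\mI_W(c-d-1)\to0
\]
with $W$ finite and $2c\leq d$. The line $L$ misses $W$, and $t+c-d-1<0$. So every section of $\cE|_L(t)$ comes from
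$\mO_L(t-c)$, and therefore extends to $\PP^2$.
\end{proof}

We first prove the conjecture in a form that does not require $X$ to be reduced.

\begin{theorem}\label{SI thm}
Let $X\subset\PP^3$ be an ACM curve of degree $d$ that lies on no quadric, and let $P$ be a general point. The following are equivalent:
\begin{enumerate}
\item[(a)] $AV_{X,1}$, shifted by 1, is an SI-sequence;
\item[(b)] $AV_{X,1}(m)=0$ for $m\gg0$;
\item[(c)] no trisecant of $X$ passes through $P$.
\end{enumerate}
If they hold, then the last non-zero term is $AV_{X,1}(d-5)=1$, and \eqref{closed form} holds for $1\leq m\leq d-5$.
\end{theorem}

\begin{proof}
SI-sequences are finite, so (a) implies (b). Lemmas \ref{module}(a) and \ref{surjective} show that (b) and (c) are equivalent.
Assume (c). Put $M=M(X,P)$ and
\[
a_i=AV_{X,1}(i+1)=\dim[M]_{i+2}.
\]
By Lemma \ref{module}(b), $(a_i)$ is an O-sequence with $a_0=1$, and $a_i=0$ for $i<0$.

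\medskip
\noindent\underline{Claim 1}: {\em We have $a_i=a_{d-6-i}$ for all $i$.}
\medskip

Since $X$ is ACM, $H^1(\mI_X(t))=0$ for all $t$. So this is Proposition \ref{reciprocity}(b) with $m=i+1$.
It follows that $a_{d-6}=1$ and that $a_i=0$ for $i>d-6$.

\medskip
\noindent\underline{Claim 2}: {\em The differences $a_i-a_{i-1}$, for $0\leq i\leq(d-6)/2$, form an O-sequence.}
\medskip

Let $\ell\in[S]_1$ be general. It defines a plane $H$ through $P$ that contains no component of $X$. Let $\Gamma=X\cap H$.
As $X$ is ACM, $A/\ell A$ is the homogeneous coordinate ring of $\Gamma$ in $H$. In particular $\Gamma$ lies on no conic in $H$.
Directly from the definition of $M$ we get
\[
M/\ell M\cong M(\Gamma,P),
\]
where the right side is formed in $H\cong\PP^2$. By Lemma \ref{module}(b), applied to $\Gamma$, the numbers
$\dim[M/\ell M]_{i+2}$ form an O-sequence.

On the other hand, $M\cong\bigoplus_tH^1(\cE(t))$ by Proposition \ref{reciprocity}(a). For $i\leq(d-6)/2$ and $t=i+2$ we have $2t\leq d-2$.
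So $\times\ell\colon[M]_{i+1}\to[M]_{i+2}$ is injective by Lemma \ref{injective}, and
$a_i-a_{i-1}=\dim[M/\ell M]_{i+2}$. This proves Claim 2.

\medskip
The two claims give (a) and the statement about the last term. For the formula, let $1\leq m\leq d-5$, and put $t=m+1$ and $k=d-3-m$.
We have $\dim[S]_t+\dim[S]_{t-1}=(t+1)^2$, so \eqref{vdim} and Proposition \ref{reciprocity}(c) give
\[
AV_{X,1}(m)=h^1(\mO_X(k))+h_X(t)-(t+1)^2 .
\]
Since $X$ is ACM, Riemann--Roch gives $h^1(\mO_X(k))=h_X(k)-dk+g-1$. Finally, $(t+1)+(k+1)=d$ implies
$(t+1)^2+dk=d(d-1)-(t+1)(k+1)$. Substituting yields \eqref{closed form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Combine Theorem \ref{SI thm} with Lemma \ref{trisecant}. At a smooth point the local ideal of $X$ contains an element of order 1,
so smooth curves have no point of order at least 3.
\end{proof}

\begin{remark}
If $X$ has order at least 3 at $x$, then a general plane through $x$ meets $X$ at $x$ in a scheme of length at least 6.
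So the hypothesis of Theorem \ref{mainThm} holds whenever all points of $X$ have multiplicity at most 5. The bound cannot be raised.
Six general lines through a point form a reduced ACM curve on no quadric, with order 3 at that point, and its sequence $AV_{X,1}$
never reaches zero. A smooth ACM curve with the same Hilbert function has $AV_{X,1}=(1,0,0,\ldots)$.
\end{remark}

We can now say exactly when these curves have unexpected monoids.

\begin{corollary}\label{monoids}
Let $X\subset\PP^3$ be a reduced ACM curve of degree $d$, on no quadric and with no point of order at least 3. Let $t\geq2$.
Then $X$ admits an unexpected surface of degree $t$ for multiplicity $t-1$ if and only if
\[
d-2-e(X)\leq t\leq d-4 .
\]
In particular, $X$ admits an unexpected monoid if and only if $e(X)\geq2$.
\end{corollary}

\begin{proof}
Such a surface exists exactly when both $AV_{X,1}(t-1)$ and $\adim(X,t,t-1)$ are positive. An O-sequence has no internal zeros,
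so by Theorem \ref{mainThm} the first is positive exactly for $2\leq t\leq d-4$. In this range the second equals
$h^1(\mO_X(d-2-t))$, by Proposition \ref{reciprocity}(c). Now $h^1(\mO_X(k))$ is a non-increasing function of $k$, so it is
positive exactly for $k\leq e(X)$. For the last statement, note that $d-4\geq2$ because $AV_{X,1}(d-5)\neq0$.
\end{proof}

\begin{example}\label{CI}
Let $X$ be any smooth complete intersection of type $(a,b)$ with $3\leq a\leq b$. Then $e(X)=a+b-4$, so $X$ has unexpected monoids
precisely in the degrees
\[
(a-1)(b-1)+1\leq t\leq ab-4 .
\]
The one of least degree is unique, since $h^1(\mO_X(a+b-4))=1$. For a general complete intersection, unexpectedness in this least degree
was proved in \cite{FGHM}.

For $a=b=4$ we have $d=16$, $g=33$ and $h_X=(1,4,10,20,33,48,64,80,\ldots)$. Formula \eqref{closed form} gives
\[
AV_{X,1}=(1,4,8,12,15,16,15,12,8,4,1).
\]
In degrees $t=10,11,12$ the actual dimensions are $1,4,10$, while the virtual dimensions are $-7,0,9$.
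\end{example}

The result carries over to codimension two in any projective space.

\begin{corollary}\label{Pn}
Let $X\subset\PP^n$, $n\geq3$, be a reduced ACM subscheme of codimension 2 that lies on no quadric. Let $C$ be its intersection with
a general $\PP^3$, and assume that $C$ has no point of order at least 3 (as is the case if $X$ is normal). Then
\[
\Delta^{n-3}AV_{X,1}=AV_{C,1}.
\]
Consequently $AV_{X,1}$, shifted by 1, is the Hilbert function of a standard graded Gorenstein algebra of Krull dimension $n-3$.
\end{corollary}

\begin{proof}
Let $\alpha\geq3$ be the least degree of a form in $I_X$. Since $P$ is general, $A/(x_1,\ldots,x_n)A=\KK[x_0]/(x_0^\alpha)$.
So $1,x_0,\ldots,x_0^{\alpha-1}$ minimally generate $A$ over $S$. As an $S$-module $A$ is Cohen--Macaulay of codimension 1, so it is
presented by an $\alpha\times\alpha$ matrix. Deleting the rows belonging to $1$ and $x_0$ gives a presentation of $M=M(X,P)$ by an
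$(\alpha-2)\times\alpha$ matrix.

Let $\ell_1,\ldots,\ell_{n-3}\in[S]_1$ be general. As $P$ is general, they cut out a general $\PP^3$, of which $P$ is a general point.
The curve $C$ is reduced and ACM with coordinate ring $A/(\ell_1,\ldots,\ell_{n-3})A$, so it lies on no quadric and
\[
M/(\ell_1,\ldots,\ell_{n-3})M\cong M(C,P).
\]
This module has finite length by Lemmas \ref{surjective} and \ref{trisecant}. Hence the maximal minors of our matrix generate an ideal of
codimension at least 3. In this situation the Buchsbaum--Rim complex is a free resolution of $M$ of length 3 \cite[Theorem A2.10]{E}.
So $M$ is Cohen--Macaulay of dimension $n-3$, and $\ell_1,\ldots,\ell_{n-3}$ is an $M$-regular sequence. The equality now follows from
Lemma \ref{module}(a). By Theorem \ref{mainThm} and \cite{Hm}, the shifted sequence $AV_{C,1}$ is the Hilbert function of an artinian
Gorenstein algebra, and we adjoin $n-3$ variables to that algebra.
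\end{proof}

\section{Hilbert functions that force unexpected cones}\label{cone section}

By \cite[Proposition 2.4]{HMNT}, the cone with general vertex over a reduced, equidimensional, non-degenerate subvariety of codimension 2
is unexpected. To disprove Conjecture \ref{conjHF} we write down a Hilbert function that forces the points onto a reducible subvariety
of this kind. Maximal growth of Hilbert functions was first used to force points onto subvarieties in \cite{BGM}, and it was applied to
unexpectedness in \cite{FGHM}. There the growth produces a curve, and an extra hypothesis is used. Here we use growth in degree 2 to produce
a hyperplane and a line, and no extra hypothesis is needed.

Fix $n\geq3$ and $k\geq4$. Define
\begin{equation}\label{def h}
h(t)=\binom{t+n-1}{n-1}-\binom{t-k+n-1}{n-1}+\min\{t,3\}\qquad\text{for }0\leq t\leq k+1,
\end{equation}
where the second binomial coefficient is 0 for $t<k$. For $t>k+1$ put $h(t)=h(k+1)$.

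\begin{lemma}\label{exists}
There is a non-degenerate finite set $Z\subset\PP^n$ with Hilbert function $h$.
\end{lemma}

\begin{proof}
Let $V$ be a reduced hypersurface of degree $k$ in a hyperplane $H$, and let $Y$ consist of three collinear points not on $H$.
The forms of degree $t$ in $I_{V\cup Y}$ that vanish on $H$ are the multiples of the equation of $H$ by elements of $[I_Y]_{t-1}$.
The equation of $V$ in $H$ extends to a form vanishing on $Y$, because $Y$ imposes independent conditions in degree $k-1$. Hence
$h_{V\cup Y}(t)=h_V(t)+h_Y(t-1)$, which is the right side of \eqref{def h}.

Choose a set $Z$ of $h(k+1)$ points of $V\cup Y$ imposing independent conditions in degree $k+1$. The saturated ideals $I_Z$ and $I_{V\cup Y}$
agree in degree $k+1$, hence in all lower degrees. So $h_Z=h$. Finally $h(1)=n+1$, so $Z$ is non-degenerate.
\end{proof}

\begin{theorem}\label{force thm}
Let $Z\subset\PP^n$ be any finite set with $h_Z(t)=h(t)$ for $t\leq k+1$. Then
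\[
\adim(Z,k+1,k+1)\geq n-2\quad\text{and}\quad\vdim(Z,k+1,k+1)=n-3 .
\]
In particular, $Z$ admits an unexpected cone of degree $k+1$.
\end{theorem}

\begin{proof}
From \eqref{def h} we obtain
\begin{equation}\label{dims}
\dim[I_Z]_2=n-1,\qquad\dim[I_Z]_3=\dim[R]_2-3,\qquad\dim[I_Z]_k=\dim[R]_{k-1}-2 .
\end{equation}

\medskip
\noindent\underline{Claim 1}: {\em There are a hyperplane $H$ and a line $L$ such that $Y=Z\setminus H$ is contained in $L$ and has at least 3 points.}
\medskip

Let $J$ be the ideal generated by $[I_Z]_2$. We have
\[
h(2)=\binom{n+1}{2}+\binom21\quad\text{and}\quad h(3)=\binom{n+2}{3}+\binom32 ,
\]
so $h(3)$ is the largest value that Macaulay's bound \cite[Theorem 4.2.10]{BH} allows after $h(2)$. Since $J\subseteq I_Z$, it follows that
$[J]_3=[I_Z]_3$ and that $R/J$ has maximal growth from degree 2 to degree 3. By Gotzmann's persistence theorem \cite[Theorem 4.3.3]{BH}
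the growth stays maximal, so
\[
\dim[R/J]_t=\binom{t+n-1}{n-1}+t\qquad\text{for all }t\geq2 .
\]
This is a polynomial of degree $n-1$, so $J$ has codimension 1. The $n-1\geq2$ independent quadrics generating $J$ therefore have a common
linear factor $w$. Write $J=w\cdot(\ell_1,\ldots,\ell_{n-1})$ with independent linear forms $\ell_i$. Let $H$ be the hyperplane $w=0$ and
$L$ the line $\ell_1=\cdots=\ell_{n-1}=0$. Then $Z\subset H\cup L$, so $Y\subset L$.

We have $I_Z\cap(w)=w\,I_Y$. Every cubic in $I_Z$ lies in $J$, so $[I_Z]_3=w\,[I_Y]_2$. By \eqref{dims}, $Y$ imposes 3 conditions on quadrics.
This proves Claim 1.

\medskip
\noindent\underline{Claim 2}: {\em The set $Z\cap H$ lies on a hypersurface $V$ of degree $k$ in $H$.}
\medskip

Since $|Y|\geq3$ and $k-1\geq2$, we have $\dim[I_Y]_{k-1}\leq\dim[R]_{k-1}-3$. By \eqref{dims} this is less than $\dim[I_Z]_k$. So some form
in $[I_Z]_k$ is not divisible by $w$, and its restriction to $H$ defines $V$. This proves Claim 2.

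\medskip
Now let $P$ be general, so $P\notin H\cup L$. Let $F$ be the form of degree $k$ defining the cone over $V$ with vertex $P$.
The linear forms vanishing on the plane spanned by $P$ and $L$ form a space of dimension $n-2$. Their products with $F$ vanish on $Z$
and have multiplicity $k+1$ at $P$. Thus $\adim(Z,k+1,k+1)\geq n-2$. On the other hand,
\[
\vdim(Z,k+1,k+1)=\binom{k+1+n}{n}-h(k+1)-\binom{k+n}{n}=\binom{k+n}{n-1}-h(k+1),
\]
and $h(k+1)=\binom{k+n}{n-1}-n+3$ by \eqref{def h}. So the virtual dimension is $n-3$.
\end{proof}

Theorem \ref{secondThm} follows from Lemma \ref{exists} and Theorem \ref{force thm} by letting $k$ vary.

\begin{example}
Take $n=3$ and $k=4$. Every set of 21 points in $\PP^3$ with Hilbert function $(1,4,8,13,17,21,21,\ldots)$ lies on the union of a plane
quartic and a line. Its projection from a general point therefore lies on a quintic curve. The dimension count predicts no quintic cone,
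since the points impose 21 conditions on quintics and the quintic cones with a given vertex form a space of dimension 21.
\end{example}

\section{Open Problems}\label{open problems}

We close with some questions that the results above leave unanswered.

\begin{enumerate}
\item For $n\geq3$, which Hilbert functions force a finite set in $\PP^n$ to admit an unexpected hypersurface? Is there one that does not
force most of the points into a hyperplane?

\item By \eqref{closed form}, $AV_{X,1}$ depends only on the Hilbert function when $X$ is a smooth ACM curve. For $j\geq2$ the construction
of \S\ref{monoid section} gives a bundle of rank $j+1$, which need not be self-dual. To what extent does $AV_{X,j}$ depend on the curve?

\item Theorem \ref{mainThm} shows that $AV_{X,1}$ is the Hilbert function of some artinian Gorenstein algebra. The module $M(X,P)$ is not
cyclic when $X$ lies on no cubic. Is there a Gorenstein algebra with this Hilbert function that is naturally attached to $X$ and $P$?
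\end{enumerate}

\end{document}
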